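\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textbf{The Laurent property and singularity confinement for $R$-systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
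\maketitle

\begin{abstract}
We prove the Laurent property that Galashin and Pylyavskyy conjectured in 2017
for $R$-systems on toric digraphs and on bidirected graphs. We also show that
every $R$-system has singularity confinement.

An \emph{$R$-system} iterates a birational map attached to a strongly connected
weighted digraph; birational rowmotion is a special case. On toric digraphs and
bidirected graphs, its values are ratios of terms of a \emph{$\tau$-sequence},
defined by a recurrence that sums over arborescences. We show that these terms
are pairwise coprime irreducible Laurent polynomials for all $2$-connected
bidirected graphs, and for all toric digraphs outside two degenerate families
(where this is false). On every toric digraph, we express them as determinants,
and obtain polynomiality and a quadratic bound on degrees. We compute the
algebraic entropy of every bidirected graph; it vanishes exactly for cacti.

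The method comes from the work of Grinberg and Roby on noncommutative rowmotion.
We write the dynamics in terms of slacks, and carry their conversion lemma from
the rectangle to the torus.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper proves the conjectured Laurent property of toric and bidirected
$R$-systems, together with irreducibility and coprimality. Along the way, it
establishes singularity confinement for all strongly connected digraphs. The
proofs assume only the matrix-tree theorem and textbook facts about valuations
and differentials.

Let $G=(V,E)$ be a strongly connected digraph with edge weights $a_{uw}$.
Galashin and Pylyavskyy \cite{GalPyl19} showed that the equations
\[
\sum_{(u,v)\in E}a_{uv}\frac{X'_v}{X'_u}=\sum_{(v,w)\in E}a_{vw}\frac{X_w}{X_v}
\qquad(v\in V)
\]
define a birational self-map $X\mapsto X'$ of projective space. They called its
iteration the \emph{$R$-system} of $G$. If $G$ is the Hasse diagram of a poset,
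closed up by one extra vertex, then this map is the birational rowmotion of
Einstein and Propp \cite{EinPro21}.

Two standard tests of integrability apply to such a map. \emph{Singularity
confinement} \cite{GrRaPa91} asks that an irreducible factor which appears in an
iterate should later disappear. \emph{Algebraic entropy} \cite{BelVia99}
measures the exponential growth of degrees. Both can be studied by writing the
iterates as monomials in a sequence of Laurent polynomials, called a
\emph{$\tau$-sequence} \cite{Hone07}. In \cite{GalPyl19}, this is done for
several families of digraphs by reduction to cluster algebras or Laurent
phenomenon algebras. These families include the subgraphs of a bidirected cycle
and the cylindric posets.

The two most symmetric families in \cite{GalPyl19} received no such reduction.
For \emph{toric digraphs}, the quotients of the directed square grid,
\cite[\S14]{GalPyl19} conjectures that the $\tau$-sequence consists of
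polynomials which are irreducible and pairwise coprime as Laurent polynomials.
It proves one conditional step: the next term is Laurent if the preceding terms
are Laurent and pairwise coprime. For \emph{bidirected graphs} with
indeterminate weights, \cite[\S15]{GalPyl19} conjectures a Laurent property as
well. The complete bidirected graph is singled out there as both universal and
difficult, since every other $R$-system is a specialization of its $R$-system. As
far as we know, both conjectures have remained open, and singularity confinement
has been known only for special families.

Our starting point is the proof by Grinberg and Roby \cite{GriRob22} that
noncommutative rowmotion on a rectangle is periodic up to a twist. They attach two
\emph{slacks} to each vertex. A \emph{transition equation} says that rowmotion
turns one slack into the other, and a \emph{conversion lemma} compares the two
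slacks of a single labeling by means of an intertwining matrix. They then apply
these two facts alternately. Their intertwiner sums over half of a rank of the
poset, which has no meaning on a torus. Its inverse, however, is a difference
operator, and this operator does descend to the torus. Alternating conversion
with transition then gives a conserved spectral curve and a determinant formula
for the whole $\tau$-sequence. The transition equation also drives our proof of
irreducibility: it yields an invariant volume form, and it shows that a new
factor can enter the system at only one vertex.

Several other known ideas take part. The determinant formula is of the kind that
Crum \cite{Crum55} found for iterated Darboux transformations; for rectangles,
formulas for the iterates are given in \cite{MusRob19,JohLiu22}. The spectral
curve is that of a dimer model \cite{KeOkSh06}, and related dynamics on toric
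networks are studied in \cite{InLaPy16}. Our treatment of valuations is an
elementary version of a familiar picture from log Calabi--Yau geometry (see
\cite{GrHaKe15,Lutz21}). The relation between confinement, coprimality and
degree growth is developed in \cite{KMMT14,Halbur17}.

Sections \ref{sec.arb} and \ref{sec.R} introduce $R$-systems. Section
\ref{sec.results} states the results and ends with a plan of the proofs, which
occupy Sections \ref{sec.conv} to \ref{sec.entropy}. Section \ref{sec.open}
lists what we leave open.

\subsection*{Remark on normalizations}

A $\tau$-sequence can be reindexed and multiplied by monomials. We have chosen a
normalization that treats both families at once, and it need not agree with that
of \cite{GalPyl19}. This has no effect on the Laurent property, irreducibility or
coprimality. For polynomiality it does matter, so Theorem \ref{thm.poly} gives an
explicit bound on the monomial denominators.

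\section{Arborescences}\label{sec.arb}

\begin{convention}
We fix a strongly connected digraph $G=(V,E)$ with $N\geq2$ vertices, without
loops or parallel edges. (Two opposite edges are allowed.) We fix a field $\Bbbk$
and a nonzero \emph{weight} $a_{uw}\in\Bbbk$ for each $(u,w)\in E$. We set
$a_{uw}=0$ for all other pairs, and $A=(a_{uw})_{u,w\in V}$. We let
$x=(x_v)_{v\in V}$ be indeterminates, and write $M_{uw}=a_{uw}x_w/x_u$. The symbol
$[\mathcal{P}]$ means $1$ if the statement $\mathcal{P}$ holds and $0$ otherwise.
The multiplicity of a prime $f$ in a fraction is denoted by $\ord_f$.
\end{convention}

\begin{definition}
An \emph{arborescence rooted at $v$} is a map $T:V\setminus\{v\}\to V$ such that
all pairs $(u,T(u))$ are edges, and these edges form no directed cycle. Summing
over all such $T$, we set
\[
Q_v=\sum_T\ \prod_{u\neq v}a_{u,T(u)}\,x_{T(u)},
\qquad
F_v=\sum_T\ \prod_{u\neq v}M_{u,T(u)}=\frac{Q_v}{\prod_{u\neq v}x_u}.
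\]
We let $F_v^*$ be obtained by forming $F_v$ for the reversed digraph (with weight
matrix $A^{\mathsf T}$) and replacing each $x_u$ by $1/x_u$.
\end{definition}

The next lemma needs no positivity of the weights and holds in any
characteristic. A leading-term argument is used for a similar purpose in
\cite{Daisey26}.

\begin{lemma}\label{lem.nonzero}
We have $Q_v\neq0$ for each $v\in V$.
\end{lemma}

\begin{proof}
List the vertices by weakly increasing distance to $v$. Order the monomials
lexicographically, with earlier variables larger. In the expansion of
$\prod_{u\neq v}\sum_wa_{uw}x_w$, the largest monomial comes from exactly one map
$T$, which sends each $u$ to its earliest out-neighbor. This $T$ decreases the
distance to $v$, so it is an arborescence. Its term in $Q_v$ cannot cancel.
\end{proof}

\section{$R$-systems}\label{sec.R}

\subsection{Slacks and the transition equation}

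\begin{definition}
Let $X=(X_v)_{v\in V}$ be a family of nonzero elements of a field containing
$\Bbbk$. Its \emph{out-slack} and \emph{in-slack} at $v$ are
\[
r_v(X)=\sum_w a_{vw}\frac{X_w}{X_v}
\qquad\text{and}\qquad
c_v(X)=\sum_u a_{uv}\frac{X_v}{X_u}.
\]
If all $F_v(X)$ are nonzero, then we define $R(X)$ by $R(X)_v=X_v/F_v(X)$.
\end{definition}

On a Hasse diagram directed downwards, $r_v$ and $c_v$ are the reciprocals of the
down-slack and the up-slack of \cite{GriRob22}. The following is essentially the
arborescence formula of \cite[\S2]{GalPyl19}. We prove it in the form that we
need.

\begin{proposition}\label{prop.R}
Let $X'=R(x)$ and $K=\diag(r_v(x))-A$. Then:
\begin{enumerate}
\item[\textbf{(a)}] The matrix $K$ has rank $N-1$, and $(\adj K)_{uv}=x_u/X'_v$.
\item[\textbf{(b)}] (Transition equation.) We have $c_v(X')=r_v(x)$ for all $v$.
\item[\textbf{(c)}] We have $F_v^*(X')=F_v(x)$. The substitution $x\mapsto X'$ is
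an automorphism $R^*$ of $\Bbbk(x)$, and its inverse sends $x_v$ to $x_vF_v^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} Conjugating $K$ by $\diag(x_v)$ gives the Laplacian with edge weights
$M_{uw}$. By the matrix-tree theorem \cite{Chaike82}, deleting row $v$ and column
$v$ leaves a matrix with determinant $F_v$, which is nonzero. Also $Kx=0$. So $K$
has rank $N-1$, and every column of $\adj K$ is a multiple of $x$. The diagonal
entries $F_v=x_v/X'_v$ determine these multiples.

\textbf{(b)} The equation $(\adj K)K=0$ reads $r_v(x)/X'_v=\sum_ua_{uv}/X'_u$.

\textbf{(c)} By the matrix-tree theorem for the reversed digraph, $F_v^*(X')$ is
the minor of $\diag(c_u(X'))-A$ without row $v$ and column $v$. By \textbf{(b)},
this is $F_v(x)$. Hence $x_v=X'_vF_v^*(X')$. So the $N$ elements $X'_v$ generate
$\Bbbk(x)$, and are therefore algebraically independent.
\end{proof}

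\begin{definition}
The \emph{$R$-system} of $G$ is the sequence $X(t)=R^t(x)$ for $t\geq0$.
\end{definition}

The entries of $X(t)$ are algebraically independent, so Proposition \ref{prop.R}
also holds for $X(t)$ and $X(t+1)$ in place of $x$ and $X'$.

\begin{example}\label{exa.Z4}
Let $V=\ZZ/4\ZZ$, with edges $v\to v+1$ and $v\to v+2$ of weight $1$. Then
$Q_0=x_0\left((x_2+x_3)(x_3+x_0)+x_1x_2\right)$, and the other $Q_v$ arise by
shifting the indices. Starting from $X(0)=(2,1,1,1)$, we find
\begin{gather*}
X(1)=\left(\frac17,\frac15,\frac14,\frac13\right),\qquad
X(2)=\left(\frac3{59},\frac7{145},\frac5{106},\frac4{163}\right),\\
X(3)=\left(\frac{163}{22411},\frac{59}{8651},\frac{145}{25777},\frac{106}{8513}\right).
\end{gather*}
Each denominator returns once as a numerator, at a shifted position, and then
leaves. We will see that this pattern is general.
\end{example}

\subsection{A reduction lemma}

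\begin{lemma}\label{lem.content}
Let $\Bbbk$ be the fraction field of a unique factorization domain $\bS$ that
contains the weights. Let $p\in\bS$ be a prime. Assume that the edges whose
weights are not divisible by $p$ form a strongly connected digraph on $V$. Regard
$p$ as a prime of $\bS[x^{\pm1}]$. Then
$\ord_pX_v(t)=\ord_pF_v(X(t))=0$ for all $v$ and $t$.
\end{lemma}

\begin{proof}
Reducing the weights modulo $p$ gives an $R$-system $\overline X(t)$ over the
fraction field of $\bS/p$. Suppose that $X(t)$ reduces to $\overline X(t)$, as it
does for $t=0$. The entries of $\overline X(t)$ are algebraically independent.
Thus $F_v(X(t))$ has a nonzero reduction, by Lemma \ref{lem.nonzero}, and so
$X(t+1)$ reduces to $\overline X(t+1)$.
\end{proof}

\section{Statements of the results}\label{sec.results}

\subsection{The two families and their $\tau$-sequences}

\begin{definition}
Let $e_1=(1,0)$, $e_2=(0,1)$ and $e=e_1+e_2$. Let $\Lambda$ be a subgroup of
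finite index in $\ZZ^2$ that contains none of $e_1$, $e_2$, $e_1-e_2$. The
\emph{toric digraph} of $\Lambda$ has vertex set $V=\ZZ^2/\Lambda$, and edges
$v\to v+e_1$ and $v\to v+e_2$ of weight $1$. It is \emph{degenerate} if
$e\in\Lambda$ or $2(e_1-e_2)\in\Lambda$. For a toric digraph, we set $\bS=\ZZ$ and
$\sigma(v)=v+e$.
\end{definition}

\begin{definition}
A \emph{bidirected graph} is obtained from a connected simple graph by replacing
each edge with two opposite edges. Its weights $a_{uw}$ are independent
indeterminates. It is \emph{$2$-connected} if $N\geq3$ and it stays connected when
any one vertex is deleted. For a bidirected graph, we set $\bS=\ZZ[a]$ and
$\sigma(v)=v$.
\end{definition}

In both cases, $\Bbbk$ is the fraction field of $\bS$. We write $\deg u$ for the
in-degree of $u$. The number of arborescences rooted at $v$ does not depend on
$v$; we call it $\kappa$.

\begin{definition}
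The \emph{$\tau$-sequence} of a toric digraph or of a $2$-connected bidirected
graph is given by $\tau_{\sigma(v)}(-1)=x_v$, $\tau_v(0)=1$ and
\begin{equation}\label{eq.tau}
\tau_v(t+1)\,\tau_{\sigma(v)}(t-1)
=\tau_v(t)\,\tau_{\sigma(v)}(t)\,F_v(X(t))\prod_{u\in V}\tau_u(t)^{\deg u-2}
\qquad(t\geq0).
\end{equation}
\end{definition}

Induction on $t$ shows that
\begin{equation}\label{eq.Xtau}
X_v(t)=\frac{\tau_{\sigma(v)}(t-1)}{\tau_v(t)}
\end{equation}
up to a factor independent of $v$. In the toric case, this factor is $1$. Since
$F_v$ is homogeneous of degree $0$, substituting \eqref{eq.Xtau} turns
\eqref{eq.tau} into a recurrence in the $\tau$'s alone. Starting this recurrence
from $2N$ independent variables, with
$x_v=\tau_{\sigma(v)}(-1)/\tau_v(0)$, would only multiply its terms by Laurent
monomials.

\subsection{Polynomiality}

Let $\Delta_t=\{(i,j)\in\ZZ^2\mid i\leq t-1,\ j\leq t-1,\ i+j\geq t-1\}$. This
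triangle has $\binom{t+1}2$ points.

\begin{theorem}[Polynomiality theorem]\label{thm.poly}
Let $G$ be any toric digraph. For all $v\in V$ and $t\geq1$, the rational function
\[
Y_v(t)=\tau_v(t)\prod_{w\in\Delta_t}\frac{\prod_{u\in V}x_u}{x_{v+w}}
\]
is a polynomial with integer coefficients, homogeneous of degree
$(N-1)\binom{t+1}2-t$. In particular, the degrees of the entries of $X(t)$ are
$O(t^2)$.
\end{theorem}

Theorem \ref{thm.det} will give $\tau_v(t)$ explicitly as a $t\times t$
determinant.

\subsection{Irreducibility}

Define $g$ by $2g=2+\sum_u(\deg u-2)$. For a toric digraph, $g=1$. For a bidirected
graph, $g$ is the cyclomatic number $|E|/2-N+1$ of the underlying graph. Set
\[
\theta(-1)=\theta(0)=0,\qquad\theta(t+1)=2g\,\theta(t)-\theta(t-1)+1.
\]
For $g=1$, this gives $\theta(t)=\binom{t+1}2$.

\begin{theorem}[Irreducibility theorem]\label{thm.irr}
Let $G$ be a nondegenerate toric digraph or a $2$-connected bidirected graph.
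\begin{enumerate}
\item[\textbf{(a)}] The $\tau_v(t)$ with $v\in V$ and $t\geq1$ are pairwise coprime
irreducible elements of $\bS[x^{\pm1}]$.
\item[\textbf{(b)}] Setting all variables to $1$ turns $\tau_v(t)$ into
$\kappa^{\theta(t)}$.
\item[\textbf{(c)}] In the bidirected case, setting only the $x_u$ to $1$ turns
them into pairwise coprime irreducible polynomials in $\ZZ[a]$, homogeneous of
degree $(N-1)\theta(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \textbf{(a)} fails for every degenerate toric digraph, already for
$\tau_v(1)=F_v/x_v$. If $e\in\Lambda$, then $G$ is a bidirected cycle with weights
$1$, and $F_v/x_v^2$ is a non-unit that does not depend on $v$. If
$2(e_1-e_2)\in\Lambda$, then the vertices form a cycle of at least two levels
$\{v,v'\}$, where $v'=v+e_1-e_2$. A choice of out-edges on $V\setminus\{v\}$ is an
arborescence exactly when the path from $v'$ first returns to its level at $v$.
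Hence $F_v=\frac{x_v}{x_v+x_{v'}}\prod_{u\neq v}r_u(x)$, which is divisible by both
$x_v+x_{v'}$ and $x_{v+e_1}+x_{v+e_2}$.
\end{remark}

\subsection{Entropy}

Following \cite[\S3]{GalPyl19}, take indeterminate weights and rescale $X(t)$ to a
vector of polynomials in $\QQ[a,x]$ without a common factor. Let $\deg X(t)$ be the
largest of their total degrees. The \emph{algebraic entropy} of $G$ is
$\lim_{t\to\infty}\frac1t\log\deg X(t)$.

\begin{theorem}[Entropy theorem]\label{thm.entropy}
Let $G$ be any bidirected graph. Let $g_*$ be the maximum of $1$ and the
cyclomatic numbers of the blocks of the underlying graph. Then the algebraic
entropy of $G$ is
\[
\log\left(g_*+\sqrt{g_*^2-1}\right).
\]
It is zero if and only if each block is an edge or a cycle.
\end{theorem}

For the complete bidirected graph with $N\geq3$, we have $g_*=\binom{N-1}2$.

\subsection{Singularity confinement}

We say that an irreducible Laurent polynomial $f$ \emph{occurs at time $t$} if
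$\ord_fX_v(t)$ is not the same for all $v$. \emph{Singularity confinement}, as
defined in \cite[\S3]{GalPyl19}, means that for each $f$ there are infinitely many
times at which $f$ does not occur. Here the variables must count as units, since
the $R$-system of an unweighted directed cycle merely permutes them.

\begin{theorem}[Confinement theorem]\label{thm.conf}
Let $G$ be any strongly connected digraph. Let its weights be units of a unique
factorization domain $\bS$ of characteristic $0$. Then there is a constant $C$
such that:
\begin{enumerate}
\item[\textbf{(a)}] No irreducible element of $\bS[x^{\pm1}]$ occurs at $C+1$
consecutive times. In particular, the $R$-system has singularity confinement.
\item[\textbf{(b)}] At each time, at most $C$ irreducible elements occur, up to
units.
\end{enumerate}
\end{theorem}

This covers weights $1$, indeterminate weights ($\bS=\ZZ[a^{\pm1}]$), and arbitrary
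nonzero complex weights.

\subsection{The structure of the proofs}

\begin{enumerate}
\item Section \ref{sec.conv} proves the conversion lemma on a torus and derives
the conserved spectral curve.
\item Section \ref{sec.det} alternates conversion with transition. This gives the
determinant formula and Theorem \ref{thm.poly}.
\item Section \ref{sec.val} follows a prime factor through time as a valuation.
Only finitely many valuations can make it occur, which proves Theorem
\ref{thm.conf}.
\item Section \ref{sec.local} deduces Theorem \ref{thm.irr} from three properties
of a single step of the system.
\item Sections \ref{sec.bi} and \ref{sec.tor} verify these properties for the two
families.
\item Section \ref{sec.entropy} deduces Theorem \ref{thm.entropy}.
\end{enumerate}

\section{The conversion lemma on a torus}\label{sec.conv}

In this section and the next, $G$ is any toric digraph. We identify families
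indexed by $V$ with $\Lambda$-periodic functions on $\ZZ^2$.

Let $X=X(t)$ for some $t$, and write $r_v=r_v(X)$ and $c_v=c_v(X)$. The
out-neighbors of $v$ are the in-neighbors of $v+e$. Hence
\begin{equation}\label{eq.four}
c_{v+e}=r_v\,\frac{X_vX_{v+e}}{X_{v+e_1}X_{v+e_2}}.
\end{equation}
This is the commutative case of the four neighbors lemma of \cite{GriRob22}. For a
function $\psi$ on $\ZZ^2$, not necessarily periodic, we define
\[
(B\psi)_v=\psi_{v-e_1}+\psi_{v-e_2},\qquad
(D\psi)_v=\frac{X_{v+e_1}\psi_{v+e_1}-X_{v+e_2}\psi_{v+e_2}}{X_v}.
\]
We let $r$, $c$ and $X$ act on such functions by pointwise multiplication. Part
\textbf{(a)} below is our version of the matrix form of the conversion lemma in
\cite{GriRob22}.

\begin{lemma}[Conversion lemma]\label{lem.conv}\
\begin{enumerate}
\item[\textbf{(a)}] We have $Dc^{-1}B=Br^{-1}D$.
\item[\textbf{(b)}] If $c\psi=B\psi$, then the function $U\psi$ given by
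\[
(U\psi)_v=\frac{X_{v+e}}{X_{v+e_2}}\,\psi_{v+e}-\psi_{v+e_2}
\]
satisfies $rU\psi=BU\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\psi$, set $h=X\psi$, $\widehat h=Xc^{-1}B\psi$ and $\chi=r^{-1}D\psi$. The
definitions give
\[
\chi_v=\frac{h_{v+e_1}-h_{v+e_2}}{X_{v+e_1}+X_{v+e_2}},\qquad
\widehat h_{v+e}=\frac{X_{v+e_1}h_{v+e_2}+X_{v+e_2}h_{v+e_1}}{X_{v+e_1}+X_{v+e_2}}.
\]
Therefore
\begin{equation}\label{eq.square}
\widehat h_{v+e}=h_{v+e_2}+X_{v+e_2}\chi_v=h_{v+e_1}-X_{v+e_1}\chi_v.
\end{equation}

\textbf{(a)} Use the first expression in \eqref{eq.square} at $v-e_2$ and the second
at $v-e_1$, and subtract. We get
$\widehat h_{v+e_1}-\widehat h_{v+e_2}=X_v(\chi_{v-e_2}+\chi_{v-e_1})$. This says that
$Dc^{-1}B\psi=B\chi$.

\textbf{(b)} Now $\widehat h=h$, so \eqref{eq.square} yields $\chi=U\psi$. Moreover,
\textbf{(a)} yields $r\chi=D\psi=B\chi$.
\end{proof}

We say that $\psi$ \emph{has exponents $(\xi,\eta)$} if
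$\psi_{(i,j)}=\exp(i\xi+j\eta)f_{(i,j)}$ for a periodic function $f$. Here $\xi$ and
$\eta$ are formal variables, or formal power series without constant term. The
operators $B,D,U,r,c$ preserve this class of functions. Let $S_i$ be the
permutation matrix with $(S_if)_v=f_{v-e_i}$. Then $r-B$ acts on $f$ by the
$N\times N$ matrix
\[
L_t(\xi,\eta)=\diag\left(r_v(X(t))\right)-\exp(-\xi)S_1-\exp(-\eta)S_2.
\]

\begin{corollary}\label{cor.spectral}
The determinant $P(\xi,\eta)=\det L_t(\xi,\eta)$ does not depend on $t$. It satisfies
$P(0,0)=0$, and its partial derivative $P_\eta$ satisfies
\begin{equation}\label{eq.Peta}
P_\eta(0,0)=\sum_{v\in V}\frac{X_{v+e_2}(t)}{X_v(t+1)}\neq0\qquad\text{for all }t\geq0.
\end{equation}
\end{corollary}

\begin{proof}
Take $X=X(t+1)$, and restrict Lemma \ref{lem.conv} \textbf{(a)} to the functions
whose exponents are independent variables $\xi,\eta$. There, $D$ is conjugate to
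$\exp(\xi)S_1^{-1}-\exp(\eta)S_2^{-1}$. The determinant of this matrix is a nonzero
polynomial in $\exp\xi$ and $\exp\eta$. Hence $\det(1-c^{-1}B)=\det(1-Br^{-1})$. By
\eqref{eq.four}, we have $\prod_vc_v=\prod_vr_v$, and so $\det(c-B)=\det(r-B)$. By
the transition equation, this says $\det L_t=\det L_{t+1}$.

The matrix $L_t(0,0)$ is the transpose of the matrix $K$ for $X(t)$. By Proposition
\ref{prop.R} \textbf{(a)}, it is singular, and
\begin{equation}\label{eq.adj}
\left(\adj L_t(0,0)\right)_{vu}=X_u(t)/X_v(t+1).
\end{equation}
Jacobi's formula gives $P_\eta(0,0)=\operatorname{tr}(\adj L_t(0,0)\cdot S_2)$, which
is the sum in \eqref{eq.Peta}. This sum is positive for positive real $x$.
\end{proof}

\section{Proof of polynomiality: a determinant formula}\label{sec.det}

Choose any vertex $o\in V$. For $w=(i,j)\in\ZZ^2$ and $k\geq0$, set
\[
\Psi_w(\xi,\eta)=\frac{\exp(i\xi+j\eta)}{x_o}\left(\adj L_0(\xi,\eta)\right)_{w,o},
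\qquad
\psi_{w,k}=\frac1{k!}\left(\partial^k\Psi_w\right)(0,0),
\]
where
$\partial=\frac1N\left(P_\eta\frac{\partial}{\partial\xi}-P_\xi\frac{\partial}{\partial\eta}\right)$.
Each $\psi_{w,k}$ is $1/x_o$ times a polynomial over $\QQ$ in the initial slacks
$r_u(x)$.

\begin{theorem}[Determinant formula]\label{thm.det}
For all $v\in\ZZ^2$ and $t\geq1$, we have
\[
\tau_v(t)=\det\left(\psi_{v+(i,\,t-1),\ k}\right)_{0\leq i,k\leq t-1}.
\]
\end{theorem}

Let $\xi(s)$ and $\eta(s)$ be the power series over $\QQ(x)$ without constant term
that satisfy $N\xi'=P_\eta(\xi,\eta)$ and $N\eta'=-P_\xi(\xi,\eta)$. Set
\[
\psi^{[0]}_w=\Psi_w(\xi(s),\eta(s))=\sum_{k\geq0}\psi_{w,k}\,s^k,
\qquad
\psi^{[m+1]}=s^{-1}\,U_{m+1}\psi^{[m]},
\]
where $U_m$ is the operator $U$ of Lemma \ref{lem.conv} for $X=X(m)$.

\begin{lemma}\label{lem.darboux}
For each $m\geq0$, the values of $\psi^{[m]}$ are power series in $s$. This function
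has exponents $(\xi(s),\eta(s))$, and satisfies
\[
r(X(m))\,\psi^{[m]}=B\psi^{[m]}\qquad\text{and}\qquad
\psi^{[m]}_v\big|_{s=0}=\frac1{X_v(m+1)}.
\]
\end{lemma}

\begin{proof}
Since $\partial P=0$ and $P(0,0)=0$, we have $P(\xi(s),\eta(s))=0$. Thus $L_0$
annihilates the columns of its adjugate along this curve. Together with
\eqref{eq.adj}, this proves the case $m=0$.

Assume the claim for $m$, and put $X=X(m+1)$. By the transition equation,
$c(X)\psi^{[m]}=B\psi^{[m]}$. By Lemma \ref{lem.conv} \textbf{(b)}, the function
$\psi^{[m+1]}$ satisfies the required equation. It also has the required exponents.
Set $h=X\psi^{[m]}$, so that
\begin{equation}\label{eq.diffh}
s\,X_{v+e_2}\,\psi^{[m+1]}_v=h_{v+e_2+e_1}-h_{v+e_2}.
\end{equation}
At $s=0$, the function $h$ is identically $1$. Hence $\psi^{[m+1]}_v$ is a power
series. The constant terms of these series form a periodic function in the kernel
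of $L_{m+1}(0,0)$. By Proposition \ref{prop.R}, they equal $\gamma/X_v(m+2)$ for some
scalar $\gamma$.

It remains to show that $\gamma=1$. The coefficient of $s$ in $h_{(i,j)}$ is
$i\xi'(0)+j\eta'(0)$ plus a periodic function. Take the coefficient of $s$ in
\eqref{eq.diffh}, and sum over $v\in V$. The periodic part cancels, and we obtain
\[
\gamma\sum_{v\in V}\frac{X_{v+e_2}(m+1)}{X_v(m+2)}=N\xi'(0)=P_\eta(0,0).
\]
Now \eqref{eq.Peta}, for $t=m+1$, gives $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.det}]
Put $w=v+(t-1)e$. Reverse the order of the rows, at the cost of a sign
$(-1)^{\binom t2}$. Row $m$ then lists the first $t$ coefficients of
$\psi^{[0]}_{w-me_1}$, for $0\leq m<t$.

The series $s^m\psi^{[m]}_{w-me}=(U_m\cdots U_1\psi^{[0]})_{w-me}$ is a linear
combination over $\QQ(x)$ of the series $\psi^{[0]}_{w-je_1}$ with $0\leq j\leq m$.
The coefficient for $j=m$ is $(-1)^m$. So row operations replace row $m$ by the
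coefficients of $(-1)^ms^m\psi^{[m]}_{w-me}$. The new matrix is triangular, and the
signs cancel. By Lemma \ref{lem.darboux} and \eqref{eq.Xtau}, the original
determinant is
\[
\prod_{m=0}^{t-1}\frac1{X_{w-me}(m+1)}
=\prod_{m=0}^{t-1}\frac{\tau_{w-me}(m+1)}{\tau_{w-(m-1)e}(m)}=\tau_v(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poly}]
Theorem \ref{thm.det} shows that $\tau_v(t)\in\QQ[x^{\pm1}]$. By Lemma
\ref{lem.content} and \eqref{eq.tau}, its order at each prime number is $0$. So its
coefficients are integers.

Fix $u\in V$. To bound the order at $x_u$, we choose $o\neq u$, and we write
$r_w=r_w(x)$. Note that $\ord_{x_u}r_w=-[w=u]$. Both $P$ and $\Psi_w$ have degree at
most $1$ in the matrix entry $r_u$. If $w\equiv u$ modulo $\Lambda$, then $\Psi_w$
does not involve this entry. Hence
\begin{equation}\label{eq.ordpsi}
\ord_{x_u}\psi_{w,k}\geq-k-1+[w\equiv u].
\end{equation}
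Repeated use of $\psi^{[0]}=r^{-1}B\psi^{[0]}$ expresses $\psi^{[0]}_{v+(i,t-1)}$
through the series $\psi^{[0]}_{v+(i',t-1-i')}$ with $0\leq i'\leq i$. The coefficient
for $i'=i$ is $\prod_{j=t-i}^{t-1}r_{v+(i,j)}^{-1}$. Thus Theorem \ref{thm.det}
becomes
\[
\tau_v(t)=\det\left(\psi_{v+(i,\,t-1-i),\ k}\right)_{0\leq i,k\leq t-1}\cdot
\prod_{(i,j)\in\Delta_t,\ i+j\geq t}r_{v+(i,j)}^{-1}.
\]
With \eqref{eq.ordpsi}, this gives
$\ord_{x_u}\tau_v(t)\geq-\binom{t+1}2+\left|\{w\in\Delta_t\mid v+w\equiv u\}\right|$.
In other words, $\ord_{x_u}Y_v(t)\geq0$.

Finally, each $X_v(t)$ is homogeneous of degree $1$. By \eqref{eq.Xtau}, it follows
that $\tau_v(t)$ is homogeneous of degree $-t$. This gives the degree of $Y_v(t)$, and
\eqref{eq.Xtau} then gives the bound for $X(t)$.
\end{proof}

\section{Proof of confinement: valuations}\label{sec.val}

In this section, $G$ is any strongly connected weighted digraph, and $\Bbbk$ has
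characteristic $0$. From now on, $r_v$ and $c_v$ mean $r_v(x)$ and $c_v(x)$.

Let $\cA$ be the ring of homogeneous Laurent polynomials of degree $0$ in
$\Bbbk[x^{\pm1}]$, and let $\LL$ be its fraction field. The automorphism $R^*$
restricts to $\LL$. We fix $o\in V$, and set
\[
W=\sum_{(u,w)\in E}M_{uw},\qquad\Omega=\bigwedge_{v\neq o}\dd\log\frac{x_v}{x_o}.
\]
Any other basis of the group of monomials in $\cA$ gives the same form $\Omega$, up
to sign. The first half of the next lemma is \cite[Proposition 5.2]{GalPyl19}.

\begin{lemma}\label{lem.inv}
We have $R^*W=W$ and $R^*\Omega=\pm\Omega$.
\end{lemma}

\begin{proof}
The transition equation says that $R^*c_v=r_v$. Since $W=\sum_vc_v=\sum_vr_v$, the
first claim follows. Next, $\dd r_v=\sum_wM_{vw}\,\dd\log(x_w/x_v)$. So the
matrix-tree theorem gives $\bigwedge_{v\neq o}\dd r_v=\pm F_o\,\Omega$. Likewise,
$\bigwedge_{v\neq o}\dd c_v=\pm F_o^*\,\Omega$. Apply $R^*$ to the last equation, and
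use $R^*F_o^*=F_o\neq0$.
\end{proof}

By a \emph{valuation} of $\LL$, we mean the order of vanishing $\nu$ along a prime
divisor on a smooth variety with function field $\LL$. Thus $\nu(\Omega)$ is defined
as well. We recall a standard fact in characteristic $0$. Consider the local ring of
a smooth variety along an irreducible subvariety. Take a regular system of
parameters, together with lifts of a transcendence basis of the residue field. Then
their differentials form a basis of the module of differentials of this ring.

\begin{definition}
The \emph{type} of $\nu$ is the vector $n\in\ZZ^V$, defined up to adding a constant,
with $\nu(x_w/x_u)=n_w-n_u$. We call $\nu$ \emph{admissible} if $\nu(\Omega)=0$ and
$\nu(W)\geq0$. An admissible valuation is \emph{interior} if its type is constant, and
is a \emph{boundary valuation} otherwise. The \emph{successor} of $\nu$ is
$\nu^+=\nu\circ R^*$.
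\end{definition}

By Lemma \ref{lem.inv}, the map $\nu\mapsto\nu^+$ permutes the admissible valuations.
If $\nu$ has type $n$, then
\begin{equation}\label{eq.succ}
\nu^+\text{ has type }\left(n_v-\nu(F_v)\right)_{v\in V},\qquad\text{and}\qquad
\nu^+(c_v)=\nu(r_v).
\end{equation}
A type $n$ defines a grading of $\cA$, in which $x_w/x_u$ has degree $n_w-n_u$. We
write $\varphi_{[k]}$ for the part of degree $k$ of $\varphi\in\cA$.

\begin{lemma}\label{lem.class}
Let $\nu$ be a valuation of type $n$ with $\nu(\Omega)=0$.
\begin{enumerate}
\item[\textbf{(a)}] If $n$ is constant, then $\nu=\ord_f$ for a prime $f$ of $\cA$.
\item[\textbf{(b)}] Otherwise, there is a prime $h=h_{[0]}$ of $\cA$ such that
\begin{equation}\label{eq.nu}
\nu(\varphi)=\min_k\left(k+\ord_h\varphi_{[k]}\right)\qquad\text{for all }\varphi\in\cA.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $z_1,\ldots,z_{N-1}$ of the group of monomials in $\cA$ such that
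$\nu(z_1)=\ell\geq0$ and $\nu(z_i)=0$ for $i\geq2$. The residue field of $\nu$ has
transcendence degree $N-2$.

\textbf{(a)} Here $\ell=0$. Since $\nu(\Omega)=0$, the $\dd z_i$ form a basis of the
differentials of the valuation ring. So their images span the differentials of the
residue field. Hence the residues of the $z_i$ generate a field of transcendence
degree $N-2$. The prime ideal $\{\varphi\in\cA\mid\nu(\varphi)>0\}$ therefore has height
$1$, and is generated by a prime $f$. The valuation ring of $\nu$ dominates the
discrete valuation ring $\cA_{(f)}$, so the two are equal.

\textbf{(b)} Here $\ell>0$. Let $\cA_0=\Bbbk[z_2^{\pm1},\ldots,z_{N-1}^{\pm1}]$, and let
$m$ be the height of its prime ideal $\mathfrak p=\{\varphi\mid\nu(\varphi)>0\}$. Let
$\pi$ be a uniformizer of $\nu$. For nonzero $\varphi\in\LL$, the form
$\dd\log\varphi$ is $\nu(\varphi)\,\dd\pi/\pi$ plus a regular form. Thus a wedge product
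of logarithmic differentials has order at least $-1$.

If $m=0$, then $\dd\pi,\dd z_2,\ldots,\dd z_{N-1}$ is a basis of the differentials of
the valuation ring. This gives $\nu(\Omega)=-1$, which is false. So $m\geq1$. Let
$h_1,\ldots,h_m$ be a regular system of parameters of $(\cA_0)_{\mathfrak p}$. By the
fact recalled above, $\dd\log z_2\wedge\cdots\wedge\dd\log z_{N-1}$ is a product of a
unit of $(\cA_0)_{\mathfrak p}$, of $h_1\cdots h_m$, and of a wedge product of
logarithmic differentials. Hence
\[
0=\nu(\Omega)\geq\nu(h_1)+\cdots+\nu(h_m)-1.
\]
It follows that $m=1$, and that $\mathfrak p=(h)$ with $\nu(h)=1$.

Now replace $z_1$ by $z_1'=z_1h^{-\ell}$. This changes neither $\LL$ nor $\Omega$, and
$\nu(z_1')=0$. The argument for \textbf{(a)} shows that $\nu$ is the order at a prime of
$\cA_0[z_1'^{\pm1}]$. This prime is $h$, since $\nu(h)>0$. Substituting
$z_1=z_1'h^\ell$ into $\varphi$ gives \eqref{eq.nu}.
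\end{proof}

Conversely, $\ord_f$ is admissible for each prime $f$ of $\cA$. So the interior
valuations correspond to the primes of $\cA$, up to units.

\begin{lemma}\label{lem.finite}
Let $\nu$ be a boundary valuation, with $n$ and $h$ as in Lemma \ref{lem.class}. Then
$n_w-n_u\geq-1$ for all $(u,w)\in E$. Moreover, $W_{[-1]}$ is nonzero and divisible by
$h$. In particular, there are only finitely many boundary valuations.
\end{lemma}

\begin{proof}
Let $k<0$ be such that some edge $(u,w)$ has $n_w-n_u=k$. Such a $k$ exists, since $G$
is strongly connected and $n$ is not constant. Distinct edges give distinct monomials,
so $W_{[k]}\neq0$.

We claim that $h^2$ does not divide $W_{[k]}$. Consider the points of $\ZZ^V$ in the
Newton polytope of $W_{[k]}$. They have coordinate sum $0$ and Euclidean norm at most
$\sqrt2$. They are nonzero, because they pair with $n$ to $k$. Hence they all have norm
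$\sqrt2$, and no three of them are collinear. On the other hand, suppose that
$W_{[k]}=h^2\varphi$. Take two distinct exponent vectors $p,p'$ of $h$, and an exponent
vector $q$ of $\varphi$. Newton polytopes add under multiplication, so that of $W_{[k]}$
contains the collinear points $2p+q$, $p+p'+q$ and $2p'+q$. This contradiction proves
the claim.

Now \eqref{eq.nu} gives $0\leq\nu(W)\leq k+\ord_hW_{[k]}\leq k+1$. Thus $k=-1$, and $h$
divides $W_{[-1]}$. By strong connectivity, $|n_w-n_u|\leq N-1$ for all vertices $u,w$.
So there are finitely many choices for $n$, and for each of them finitely many choices
for $h$, up to units. These choices determine $\nu$.
\end{proof}

For a prime $f$ of $\cA$, we define its \emph{orbit} by $\nu_0=\ord_f$ and
$\nu_{t+1}=\nu_t^+$. Thus
\begin{equation}\label{eq.orbit}
\nu_t(\varphi)=\ord_f\varphi(X(t))\qquad\text{for all }\varphi\in\LL.
\end{equation}

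\begin{proof}[Proof of Theorem \ref{thm.conf}]
Let $\Bbbk$ be the fraction field of $\bS$, and let $C$ be the number of boundary
valuations. The primes of $\bS$ never occur, by Lemma \ref{lem.content}. Any other
irreducible element that occurs is a factor of a homogeneous Laurent polynomial. So it
is associated in $\Bbbk[x^{\pm1}]$ to a prime $f$ of $\cA$. By \eqref{eq.orbit}, it
occurs at time $t$ exactly when $\nu_t$ is a boundary valuation.

\textbf{(a)} Suppose that $\nu_t,\ldots,\nu_{t+C}$ are all boundary valuations. Then two
of them are equal. Since the successor map is a permutation, the whole orbit is periodic
and consists of boundary valuations. But $\nu_0$ is interior.

\textbf{(b)} For fixed $t$, the valuation $\nu_t$ determines $\nu_0$, and hence
determines $f$ up to a unit.
\end{proof}

\section{Irreducibility follows from three local properties}\label{sec.local}

In this section, $G$ is a nondegenerate toric digraph or a $2$-connected bidirected
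graph. Every vertex has at least two in-neighbors and two out-neighbors. So all $r_u$ and
$c_u$ are primes of $\cA$. Let $\varepsilon_u\in\ZZ^V$ be the $u$-th unit vector.

Set $b_u=\sum_wa_{wu}/x_w$, so that $c_u=x_ub_u$. Write a Laurent polynomial as
$\varphi=\sum_k\varphi_kx_u^k$, with each $\varphi_k$ free of $x_u$, and define
\begin{equation}\label{eq.beta}
\beta_u(\varphi)=\min_k\left(\ord_{b_u}\varphi_k-k\right).
\end{equation}
This is the order at $b_u$ in the coordinates $c_u$ and $x_w$ ($w\neq u$). Thus $\beta_u$
extends to a valuation of $\Bbbk(x)$. We also write $\beta_u$ for its restriction to
$\LL$.

For the type $-\varepsilon_u$, we have $W_{[-1]}=c_u$. For the type $\varepsilon_u$, we
have $W_{[-1]}=r_u$. Hence Lemmas \ref{lem.class} and \ref{lem.finite} give the
following.

\begin{lemma}\label{lem.unique}
An admissible valuation of type $-\varepsilon_u$ equals $\beta_u$. There is at most one
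admissible valuation of type $\varepsilon_u$.
\end{lemma}

The next proposition will be proved in Sections \ref{sec.bi} and \ref{sec.tor}.

\begin{proposition}[Local properties]\label{prop.local}\
\begin{enumerate}
\item[\textbf{(a)}] For each $u\in V$, the digraph $G-u$ is strongly connected. Every
$2\times2$ submatrix of $A$ with four nonzero entries is nonsingular.
\item[\textbf{(b)}] We have $\beta_u(Q_v)=1-\deg u-[u=\sigma(v)]$ for all $u,v\in V$.
\item[\textbf{(c)}] No prime of $\cA$ divides all the $F_v$.
\end{enumerate}
\end{proposition}

Our first consequence uses only part \textbf{(a)}. We will need it in the proof of part
\textbf{(c)}.

\begin{lemma}[Entry lemma]\label{lem.entry}
If $\nu$ is interior and $\nu^+$ is a boundary valuation, then $\nu^+=\beta_u$ for some
$u$.
\end{lemma}

\begin{proof}
Let $n$ and $h$ belong to $\nu^+$ as in Lemma \ref{lem.class}. Call an edge $(w,v)$
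\emph{tight} if $n_v-n_w=-1$. By Lemma \ref{lem.finite}, tight edges exist, and $n$ weakly
increases along all other edges.

Let $v$ be the head of a tight edge. By \eqref{eq.succ}, we have
$\nu^+(c_v)=\nu(r_v)\geq0$. By \eqref{eq.nu}, it follows that $h$ divides
\[
\sum_{(w,v)\text{ tight}}a_{wv}/x_w.
\]
So this linear form in the $1/x_w$ has at least two terms, and it is associated to $h$.
Two different heads $v$ would give proportional linear forms, contradicting Proposition
\ref{prop.local} \textbf{(a)}. Thus all tight edges have the same head $u$. Then $n$ weakly
increases along every edge of the strongly connected digraph $G-u$, and so it is constant
there. Hence $\nu^+$ has type $-\varepsilon_u$, and Lemma \ref{lem.unique} applies.
\end{proof}

\begin{lemma}\label{lem.pattern}
The $F_v$ are pairwise non-associated primes of $\cA$. So are the $F_v^*$. For each
$u\in V$, there is an admissible valuation $\alpha_u$ of type $\varepsilon_u$, and the
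successor map acts by
\[
\ord_{F_{\sigma(u)}}\ \longmapsto\ \beta_{\sigma(u)}\ \longmapsto\ \alpha_u\
\longmapsto\ \ord_{F_u^*}.
\]
Moreover,
\begin{equation}\label{eq.abF}
\alpha_u(F_v)=[u=v],\qquad\beta_u(F_v)=2-\deg u-[u=v]-[u=\sigma(v)].
\end{equation}
\end{lemma}

\begin{proof}
The in-degree of $u$ in an arborescence rooted at $u$ can be $\deg u\geq2$. It can also be
$1$, since $G-u$ is strongly connected. No terms of $F_u$ cancel, so $F_u$ is not a unit.
This also shows that $\kappa\geq2$.

Let $f$ be a prime factor of $F_u$, and let $\nu=\ord_f$. The vector $(\nu(F_v))_v$ is
nonnegative, is positive at $u$, and has a zero entry by Proposition \ref{prop.local}
\textbf{(c)}. By \eqref{eq.succ} and Lemma \ref{lem.entry}, this vector is $\varepsilon_u$,
and $\nu^+=\beta_u$. The last equation determines $f$ up to a unit. Thus $F_u$ is a prime
that divides no other $F_v$, and the successor of $\ord_{F_u}$ is $\beta_u$.

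The reversed weighted digraph is isomorphic to $G$, either through $v\mapsto-v$ or by
renaming the weights. Hence the $F_v^*$ are pairwise non-associated primes as well. Let
$\alpha_u$ be the admissible valuation whose successor is $\ord_{F_u^*}$. Since
$R^*F_v^*=F_v$, we have $\alpha_u(F_v)=[u=v]$. By \eqref{eq.succ}, the type of $\alpha_u$ is
$\varepsilon_u$.

Finally, $\beta_u(F_v)=\beta_u(Q_v)+1-[u=v]$. So Proposition \ref{prop.local} \textbf{(b)}
gives the second formula in \eqref{eq.abF}. By \eqref{eq.succ}, the successor of
$\beta_{\sigma(u)}$ then has type $\varepsilon_u$. It equals $\alpha_u$ by Lemma
\ref{lem.unique}.
\end{proof}

The next lemma explains the pattern in Example \ref{exa.Z4}.

\begin{lemma}\label{lem.ordtau}
Let $f$ be a prime of $\cA$, with orbit $(\nu_t)$. Then $\ord_f\tau_v(t)=[\nu_t=\beta_v]$ for
all $v\in V$ and $t\geq0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.entry} and \ref{lem.pattern}, each $\nu_t$ is interior, or is some
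$\beta_u$, or is some $\alpha_u$. The terms $\tau_v(-1)$ and $\tau_v(0)$ are units. Assume the
claim up to time $t$. We take orders in \eqref{eq.tau}, using \eqref{eq.orbit}.

\textit{Case 1: $\nu_t$ is interior.} Either $t=0$, or $\nu_{t-1}$ is not of the form
$\beta_u$. So all terms at times $t-1$ and $t$ have order $0$, and
$\ord_f\tau_v(t+1)=\nu_t(F_v)$. This is $1$ if $\nu_t=\ord_{F_v}$, that is, if
$\nu_{t+1}=\beta_v$. Otherwise it is $0$.

\textit{Case 2: $\nu_t=\beta_u$.} Then $\nu_{t-1}$ is interior. Among the terms at times $t-1$
and $t$, only $\tau_u(t)$ is divisible by $f$. Its exponent on the right hand side of
\eqref{eq.tau} is $-\beta_u(F_v)$, by \eqref{eq.abF}. So $\ord_f\tau_v(t+1)=0$.

\textit{Case 3: $\nu_t=\alpha_u$.} Then $\nu_{t-1}=\beta_{\sigma(u)}$. Hence
$\ord_f\tau_v(t+1)=\alpha_u(F_v)-[\sigma(v)=\sigma(u)]=0$.

In Cases 2 and 3, the valuation $\nu_{t+1}$ is not $\beta_v$. So the claim holds at time $t+1$
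in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.irr} using Proposition \ref{prop.local}]
\textbf{(b)} All our formulas are subtraction-free, so we may set all variables to $1$. Then
each $X(t)$ becomes a constant vector, and each $F_v(X(t))$ becomes $\kappa$. So
\eqref{eq.tau} reduces to the recurrence for $\theta$.

\textbf{(a)} The digraph $G$ stays strongly connected when one edge is deleted. So Lemma
\ref{lem.content} applies to every prime $p$ of $\bS$, including the weights in the bidirected
case. It gives $\ord_p\tau_v(t)=0$. Since $\tau_v(t)$ is homogeneous in $x$, all its other
zeros and poles are at primes of $\cA$. For fixed $v$ and $t$, at most one such prime satisfies
$\nu_t=\beta_v$. By Lemma \ref{lem.ordtau}, it follows that $\tau_v(t)$ lies in
$\bS[x^{\pm1}]$ and is either a unit or irreducible. The same lemma shows that $\tau_u(t)$ and
$\tau_v(t)$ are coprime for $u\neq v$.

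The units of $\bS[x^{\pm1}]$ become $\pm1$ when all variables are set to $1$. We have
$\kappa\geq2$, and $0=\theta(0)<\theta(1)<\theta(2)<\cdots$ because $g\geq1$. Thus \textbf{(b)}
shows that $\tau_v(t)$ is not a unit for $t\geq1$, and that terms at different times are not
associated.

\textbf{(c)} Each $F_v$ is a polynomial in the $M_{uw}$, and
\begin{equation}\label{eq.M}
R^*M_{uw}=M_{uw}F_u/F_w.
\end{equation}
Hence $\tau_v(t)$ is a monomial in $x$ times a rational function of the $M_{uw}$. Since
$\ZZ[a][x^{\pm1}]=\ZZ[M][x^{\pm1}]$, part \textbf{(a)} shows that these rational functions are
pairwise coprime irreducible polynomials. Setting $x=1$ merely renames $M_{uw}$ as $a_{uw}$.
The degree follows from \eqref{eq.tau} by induction, since $F_v(X(t))$ is homogeneous of degree
$N-1$ in the weights.
\end{proof}

\section{Proof of the local properties: the bidirected case}\label{sec.bi}

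\begin{proof}[Proof of Proposition \ref{prop.local} for bidirected graphs]
Part \textbf{(a)} holds because the graph is $2$-connected and the weights are independent
indeterminates. For the other parts, Gauss's lemma lets us test divisibility in
$\ZZ[a][x^{\pm1}]$.

\textbf{(b)} Call the variables $a_{wu}$ \emph{incoming}. Call a nonzero element of
$\ZZ[a][x^{\pm1}]$ \emph{pure} if it is a monomial in the incoming variables times an element
free of them. Divisors of pure elements are pure, but $b_u$ is not. So $b_u$ divides no pure
element.

Let $v=u$. The degree of $Q_u$ in $x_u$ is $\deg u$. It is attained by the arborescences in
which all neighbors of $u$ point to $u$. So the leading coefficient is pure, and
$\beta_u(Q_u)=-\deg u$.

Let $v\neq u$. In an arborescence rooted at $v$, the vertex $u$ points to a neighbor, which
cannot point back. So $Q_v$ has degree at most $\deg u-1$ in $x_u$. Take a shortest path from
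$u$ to $v$, and let $w$ be its second vertex. No other neighbor of $u$ lies on this path. Let
all these other neighbors point to $u$, and extend the resulting tree to an arborescence. This
shows that the coefficient of $a_{uw}x_u^{\deg u-1}$ in $Q_v$ is nonzero. That coefficient is
pure, and $b_u$ does not involve $a_{uw}$. Therefore $b_u$ does not divide the coefficient of
$x_u^{\deg u-1}$ in $Q_v$. Hence $\beta_u(Q_v)=1-\deg u$.

\textbf{(c)} The polynomial $F_v$ involves none of the weights $a_{vw}$. So a common divisor of
all $F_v$ involves no weights at all. It therefore divides each coefficient of $F_v$ as a
polynomial in the weights. The nonzero coefficients are monomials in $x$.
\end{proof}

\section{Proof of the local properties: the toric case}\label{sec.tor}

Let $G$ be a nondegenerate toric digraph. We first describe its smallest cuts.

\begin{lemma}\label{lem.cut}
Let $I$ be a nonempty proper subset of $V$. Assume that, in each of the directions $e_1$ and
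$e_2$, at most one edge leaves $I$. Then $I$ or its complement is a single vertex.
\end{lemma}

\begin{proof}
We work in the group ring $\ZZ[V]$, written multiplicatively, with $z_i$ the class of $e_i$.
Identify $I$ with the sum of its elements. An element annihilated by both $z_1-1$ and $z_2-1$
has all its coefficients equal.

If no edge leaves $I$ in direction $e_i$, then $(z_i-1)I=0$. Otherwise $(z_i-1)I=y_i-y_i'$,
where $y_i\notin I$ is the head of that edge and $y_i'\in I$. The first alternative cannot hold
for both $i$. If it held only for $i=2$, say, then $(z_2-1)(y_1-y_1')=0$. This is impossible,
since $z_2y_1$ is neither $z_2y_1'$ nor $y_1$. So the second alternative holds for both $i$.
Computing $(z_1-1)(z_2-1)I$ in two ways gives
\begin{equation}\label{eq.group}
z_2y_1+y_1'+z_1y_2'+y_2=z_1y_2+y_2'+z_2y_1'+y_1.
\end{equation}

Suppose that $y_1=y_2=y$. The only term on the right that can equal $z_2y$ is $y_2'$. So
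$y_2'=z_2y$, and likewise $y_1'=z_1y$. Then both $z_i-1$ annihilate $I+y$, and so
$I=V\setminus\{y\}$.

Suppose that $y_1\neq y_2$. The only term on the left that can equal $y_1$ is $z_1y_2'$. So
$y_1=z_1y_2'$, and likewise $y_2=z_2y_1'$. Now \eqref{eq.group} becomes
$z_1z_2y_2'+y_1'=z_1z_2y_1'+y_2'$. Since $z_1z_2\neq1$, we get $y_1'=y_2'$. Then both $z_i-1$
annihilate $I-y_1'$, and so $I=\{y_1'\}$.
\end{proof}

Fix $u\in V$, and set $p=u-e_1$, $q=u-e_2$ and $d=u-e$. These four vertices are distinct. As in
\eqref{eq.four}, both $b_u$ and $r_d$ are associated to $x_p+x_q$. This coincidence is what
confines a singularity after two steps.

\begin{lemma}\label{lem.top}
Let $v\notin\{p,q\}$. Then $Q_v$ has degree $2$ in $x_u$. The order at $b_u$ of its leading
coefficient is $0$ if $v=d$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by deleting the edges $p\to p+e_2$ and $q\to q+e_1$. The
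arborescences that contribute to the coefficient of $x_u^2$ are exactly those of $G'$.

The digraph $G'$ is strongly connected. Otherwise, some nonempty proper subset of $V$ could be
left in $G$ only along the deleted edges. By Lemma \ref{lem.cut}, these two edges would share
their tail or their head. But $p\neq q$, and the heads differ by $2(e_1-e_2)\notin\Lambda$.

The only vertex with edges to both $p$ and $q$ is $d$, again because
$2(e_1-e_2)\notin\Lambda$. Form $G''$ from $G'$ by merging $p$ and $q$ into one vertex $m$, with a
single edge $m\to u$ and a single edge $d\to m$. Give weight $-1$ to an edge $w\to m$ that comes
from an edge $w\to q$ with $w\neq d$. Give weight $1$ to all other edges. Then $G''$ is strongly
connected and has no loops or parallel edges.

Each arborescence of $G''$ rooted at $v$ comes from one arborescence of $G'$ if $v=d$. If
$v\neq d$, it comes from two, which differ in whether $d$ points to $p$ or to $q$. So the
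coefficient of $x_u^2$ in $Q_v$ has the form $(x_p+x_q)^{[v\neq d]}H_v$ for a polynomial $H_v$.
Substituting $x_p=x_m$ and $x_q=-x_m$ turns $H_v$ into the polynomial $Q_v$ of $G''$, divided by a
monomial. This is nonzero by Lemma \ref{lem.nonzero}. Thus $x_p+x_q$ does not divide $H_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.local} for toric digraphs]
\textbf{(a)} Let $I\subseteq V\setminus\{u\}$ be a nonempty set such that all edges leaving $I$
end at $u$. Then $I$ is not a single vertex, since each vertex has two distinct out-neighbors.
By Lemma \ref{lem.cut}, we get $I=V\setminus\{u\}$. So $G-u$ is strongly connected. Furthermore,
two distinct vertices never have the same pair of out-neighbors, since
$2(e_1-e_2)\notin\Lambda$. So $A$ has no $2\times2$ submatrix with four nonzero entries.

\textbf{(b)} We must show that $\beta_u(Q_v)=-1-[v=d]$. For $v\notin\{p,q\}$, this follows from
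Lemma \ref{lem.top} and \eqref{eq.beta}. The polynomials $Q_p$ and $Q_q$ have degree at most $1$
in $x_u$. Thus $\beta_u(Q_v)\geq-1$ for all $v\neq d$. The vector $(Q_v)_v$ is proportional to
$(1/X_v(1))_v$, so the transition equation at $p$ reads
\[
r_pQ_p=Q_d+Q_{p-e_1}.
\]
Here $p-e_1\neq d$, so the right hand side has valuation $-2$. Since $\beta_u(r_p)=-1$, we
obtain $\beta_u(Q_p)=-1$. The same argument applies to $q$.

\textbf{(c)} Suppose that a prime $f$ divides all $Q_v$. Since $f$ is not a monomial, we can
choose $u$ such that $f$ contains two different powers of $x_u$. The polynomial $Q_u$ contains
only the powers $x_u$ and $x_u^2$. Hence $Q_u=f\varphi x_u^k$ for some $k$, with $\varphi$ free of
$x_u$.

Consider leading coefficients with respect to $x_u$. That of $f$ divides that of $Q_d$. So it is
not divisible by $b_u$, by Lemma \ref{lem.top}. By the same lemma, that of $Q_u$ is divisible by
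$b_u$. Therefore $b_u$ divides $\varphi$. Thus $b_u$ divides $Q_u$, whereas it does not divide
$Q_d$.

Let $\nu=\ord_{c_u}$. We have just shown that $\nu(F_u)>\nu(F_d)$. By \eqref{eq.succ} and Lemma
\ref{lem.entry}, this forces $\nu^+=\beta_u$. Hence $\beta_u(c_d)=\nu(r_d)=1$.

However, $\beta_u(c_d)=0$. Indeed, if $u$ is an in-neighbor of $d$, then the two terms of $c_d$
have valuations $1$ and $0$. Otherwise, $c_d$ is free of $x_u$, and it is not divisible by $b_u$,
because $d$ and $u$ have different pairs of in-neighbors. This contradiction proves \textbf{(c)}.
\end{proof}

This completes the proof of Theorem \ref{thm.irr}.

\section{Proof of the entropy theorem}\label{sec.entropy}

\begin{proof}[Proof of Theorem \ref{thm.entropy}]
Define the degree of a rational function in $a$ and $x$ as the larger of the degrees of its
numerator and denominator in lowest terms. Let $\delta(t)$ be the largest degree of a ratio
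$X_w(t)/X_u(t)$ with $(u,w)\in E$. Every ratio of two entries of $X(t)$ is a product of fewer than
$N$ such ratios. Clearing denominators, we find $\delta(t)\leq\deg X(t)\leq N^2\delta(t)$. So it
suffices to study $\delta(t)$.

A spanning tree is a union of spanning trees of the blocks. When it is directed towards a root in
a given block, the directions outside that block do not depend on the root. So, for an edge
$(u,w)$, the ratio $F_u/F_w$ can be computed within the block of this edge. By \eqref{eq.M}, the
blocks evolve independently, and we may assume that $G$ is a single block. If it is one edge, then
$R^*$ swaps $M_{uw}$ and $M_{wu}$, and $\delta(t)$ is bounded.

Now let $G$ be $2$-connected, and let $t\geq2$. By \eqref{eq.Xtau},
\[
\frac{X_w(t)}{X_u(t)}=\frac{\tau_w(t-1)\,\tau_u(t)}{\tau_u(t-1)\,\tau_w(t)}.
\]
By Theorem \ref{thm.irr}, nothing but monomials in $x$ can cancel here. So
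$\delta(t)\geq(N-1)\theta(t)$. On the other hand, \eqref{eq.M} shows that $a_{uw}X_w(t)/X_u(t)$ is
obtained from its value at $x=1$ by substituting $M$ for $a$. That value has degree $O(\theta(t))$,
by Theorem \ref{thm.irr} \textbf{(c)}. Hence $\delta(t)=O(\theta(t))$.

If $g=1$, then $G$ is a cycle and $\theta(t)$ is quadratic. If $g\geq2$, set
$\lambda=g+\sqrt{g^2-1}$. Then $\theta(t)+\frac1{2g-2}$ is a positive multiple of
$\lambda^{t+1/2}+\lambda^{-t-1/2}$, since both satisfy the same linear recurrence and take equal
values at $t=-1$ and $t=0$. So the entropy is $\log\lambda$.
\end{proof}

\section{Further questions}\label{sec.open}

Theorem \ref{thm.irr} \textbf{(b)} gives the sum of the coefficients of $\tau_v(t)$. We have not
proved that these coefficients are nonnegative, and the determinant in Theorem \ref{thm.det} does
not make this visible.

\begin{question}
Is $\tau_v(t)$ a generating function for $\theta(t)$-tuples of arborescences, with a monomial
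weight for each tuple?
\end{question}

Theorems \ref{thm.entropy} and \ref{thm.conf} show that, among $R$-systems, singularity confinement
always holds while zero entropy does not. We have determined the entropy with indeterminate weights
only for bidirected graphs. In particular, Theorem \ref{thm.poly} concerns weights $1$, and
\eqref{eq.four} fails for general weights.

\begin{question}
Which strongly connected weighted digraphs have subexponential degree growth? Does each of them
admit an analogue of Lemma \ref{lem.conv}?
\end{question}

\end{document}
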